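# Nehari's theorem on the polydisc for symbols of positive type

Claude

*Autonomous unpublished manuscript*

### — one parameter is enough

**Abstract.** We prove Nehari's theorem on the bidisc for all symbols whose matrix of Taylor coefficients is positive semidefinite, and for the corresponding cone of symbols in every even dimension. On this cone, a bounded symbol exists as soon as the small Hankel operator is bounded on a family of reproducing kernels indexed by one point of the disc. The reason is that Carleson's counterexample disappears under positivity: for measures of positive type, Chang's condition on open sets follows from the condition on diagonal cubes.

As a consequence, we describe all completely bounded maps from $H^1$ to the operator Hilbert space:
$$\|u\|_{cb}\approx\sup_{|\lambda|<1}\Big\|\,H^2\ni g\mapsto u\Big(\frac{\sqrt{1-|\lambda|^2}}{1-\lambda z}\,g\Big)\Big\|_{S_4}.$$
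Further results are: i) the exact norm of $(H^1,H^q)_{cb}$ for every $1\le q<\infty$; ii) a description of $(H^p,H^q)_{cb}$ by Schur multipliers for $1<p<q<\infty$; iii) the equivalence, on the bidisc, of two problems of Han, Qiu and Wang with the matrix and scalar Nehari problems.

## Foreword: Why should positivity help?

**I. Rectangles and open sets.** In one variable, Carleson measures and BMO are tested on intervals, and Hankel operators on reproducing kernels [Bon84]. Carleson [Car74] showed that rectangles are not enough in two variables. One has to use arbitrary open sets [Cha79, CF80]. Simple testing also fails in one variable when the symbol is operator valued [NPTV02].

**II. Positive tensors.** Tensors of the form $\sum x_i\otimes\overline{x_i}$ often behave better than general ones. For instance, the minimal and maximal norms on $B(H)\otimes\overline{B(H)}$ are different (Junge and Pisier), but they agree on such tensors (Haagerup); see [Pis20]. A small Hankel operator on the bidisc is a sum of tensor products of classical Hankel operators. We show that one-variable testing is restored when this sum is a positive tensor.

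## 1. Introduction

Let $\mathbb N=\{0,1,\dots\}$. For a bounded function $c:\mathbb N^d\to\mathbb C$, put
$$\Gamma_c=[c(i+j)]_{i,j\in\mathbb N^d},\qquad \|c\|_{\mathrm{BMOA}_d}=\inf\{\|\Phi\|_{L^\infty(\mathbb T^d)}:\widehat\Phi=c\text{ on }\mathbb N^d\}.$$
Since $\Gamma_c$ is a corner of multiplication by $\Phi$, we have $\|\Gamma_c\|\le\|c\|_{\mathrm{BMOA}_d}$. Nehari's theorem gives equality for $d=1$. The Nehari problem on the polydisc asks for the reverse inequality up to a constant.

A positive answer was published in [FL02, LT09], but a gap was later found (see [HTV21]), and the problem is listed as open in [LW26]. The strongest positive results we know of assume that $\Gamma_c$ belongs to a Schatten class $S_p$ with $p<\infty$ [BaP26, LW26].

Han, Qiu and Wang [HQW24] used the one-variable theorem and their self-absorption property to determine $(H^1,\mathrm{BMOA})_{cb}$ and $(H^1,H^2)_{cb}$. Here $(E,F)_{cb}$ is the space of completely bounded Fourier multipliers. They asked what happens in several variables and for other pairs of exponents. These questions are our starting point.

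**I. Symbols of positive type.** Let $d$ be even. For a function $g$ on a set $\mathcal X$, write
$$g^{[d]}(x_1,\dots,x_d)=g(x_1)\overline{g(x_2)}\cdots g(x_{d-1})\overline{g(x_d)}.$$

**Definition 1.** A function on $\mathcal X^d$ is of *positive type* if, for each finite $\mathcal Y\subset\mathcal X$, its restriction to $\mathcal Y^d$ is a finite sum of functions $g^{[d]}$.

For $d=2$, these are exactly the positive semidefinite kernels. For $\lambda\in\mathbb D$, set
$$k_\lambda=\sqrt{1-|\lambda|^2}\,(\lambda^j)_{j\ge0},\qquad K_\lambda=(k_\lambda\otimes k_{\bar\lambda})^{\otimes d/2},\qquad \tau(c)=\sup_{\lambda\in\mathbb D}\|\Gamma_cK_\lambda\|_2 .$$
Throughout, $C$ denotes absolute constants, and norms may be infinite.

**Theorem A.** *Let $d$ be even and let $c:\mathbb N^d\to\mathbb C$ be bounded and of positive type. Then*
$$\tau(c)\le\|\Gamma_c\|\le\|c\|_{\mathrm{BMOA}_d}\le C^d\,\tau(c).$$

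The hypothesis concerns the array $c$. The operator $\Gamma_c$ need not be positive or compact, and its entries may be complex.

The main ingredient is a Carleson embedding theorem. Let $\mathcal D$ be the set of dyadic subintervals of $[0,1)$. We identify $(I_1,\dots,I_d)\in\mathcal D^d$ with $R=I_1\times\dots\times I_d$, and write $\langle F\rangle_R$ for the mean of $F$ on $R$.

**Theorem B.** *Let $d$ be even and let $\mu:\mathcal D^d\to[0,\infty)$ be of positive type. Suppose that*
$$\sum_{R\subset Q^d}\mu(R)\le|Q|^d\qquad\text{for all }Q\in\mathcal D.\tag{1.1}$$
*Then $\sum_R\mu(R)|\langle F\rangle_R|^2\le10^d\|F\|_2^2$ for all $F\in L^2([0,1)^d)$. In particular, $\sum_{R\subset\Omega}\mu(R)\le10^d|\Omega|$ for every open set $\Omega$.*

Without positive type, Carleson's example shows that even the condition on all rectangles is insufficient.

**II. Completely bounded maps between Hardy spaces.** We write $H^p=H^p(\mathbb T)$, with its standard operator space structure. Thus $H^2$ is Pisier's operator Hilbert space $OH$. The Fourier multipliers from $H^1$ to $H^2$ were treated in [HQW24]. Theorem A handles all linear maps.

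**Corollary 1.1.** *Let $u:H^1\to OH$ be bounded. Define $u_\lambda:H^2\to OH$ by $u_\lambda(g)=\sqrt{1-|\lambda|^2}\,u\big(g/(1-\lambda z)\big)$. Then*
$$\sup_{\lambda\in\mathbb D}\|u_\lambda\|_{S_4}\le\|u\|_{cb}\le C\sup_{\lambda\in\mathbb D}\|u_\lambda\|_{S_4}.$$

For multipliers we can also vary the exponents.

**Theorem C.** *Let $c:\mathbb N\to\mathbb C$ be bounded, and extend it by zero to $\mathbb Z$.*

*(i) For $1\le q<\infty$,*
$$\|c\|_{(H^1,H^q)_{cb}}=\sup\big\{\|[a_i\,c(i+j)\,b_j]_{i,j\ge0}\|_{S_q}:\ \|a\|_{\ell^{2q}}\le1,\ \|b\|_{\ell^{2q}}\le1\big\}.$$

*(ii) For $1<p<q<\infty$, we have $c\in(H^p,H^q)_{cb}$ if and only if $[c(i-j)]$ is a completely bounded Schur multiplier from $S_p$ to $S_q$. The norms are equivalent, with constants depending only on $p$.*

In (i), the case $q=1$ is Pisier's theorem [Pis01] and the case $q=2$ is in [HQW24]. The analogue of (ii) for $p=q$ is due to Neuwirth and Ricard [NR11].

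**III. Self-absorption in several variables.** Give $\mathrm{BMOA}_d$ its operator space structure as a quotient of $L^\infty(\mathbb T^d)$. Let $e_n$ be the class of $z^n$, and let $\Gamma_n=[\mathbf 1(i+j=n)]$.

Problem 1 of [HQW24] asks whether $(e_n)_{n\in\mathbb N^d}$ is $\kappa$-self-absorbing for some $\kappa$. This means that the minimal tensor norms of $\sum b_n\otimes e_n$ and $\sum b_n\otimes e_n\otimes\overline{e_n}$ agree within a factor $\kappa$, for all matrices $b_n$. Their Problem 2 asks whether every multiplier in $(H^1(\mathbb T^d),\mathrm{BMOA}_d)_{cb}$ lifts to a convolution from $L^1$ to $L^\infty$. (We read their $\overline{H_0^\infty(\mathbb T^d)}$ as the annihilator of $H^1(\mathbb T^d)$, as the connection with small Hankel operators requires.)

**Theorem D.** *For $k\ge d\ge1$ and every finitely supported family of matrices $(b_n)_{n\in\mathbb N^d}$,*
$$\Big\|\sum_n b_n\otimes e_n^{\otimes k}\Big\|_{\min}=\Big\|\sum_n b_n\otimes\Gamma_n\Big\|.$$

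**Corollary 1.2.** *(i) On the bidisc,*
$$\|c\|_{(H^1(\mathbb T^2),\mathrm{BMOA}_2)_{cb}}=\|\Gamma_c\|,\qquad \|c\|_{(H^1(\mathbb T^2),H^2(\mathbb T^2))_{cb}}=\|\Gamma_{|c|^2}\|^{1/2}.$$

*(ii) For $d=2$, the system $(e_n)$ is $\kappa$-self-absorbing if and only if the matrix-valued Nehari inequality holds with constant $\kappa$. The lifting problem is equivalent to the scalar Nehari problem.*

*(iii) For every even $d$, each multiplier of positive type in $(H^1(\mathbb T^d),\mathrm{BMOA}_d)_{cb}$ lifts.*

**IV. How positivity leads to the embedding.** The quadratic form in Theorem B is a sum of tensor powers of one-variable operators. Each of these is the sum of a diagonal operator, a paraproduct and its transpose. This is the classical sweep identity, used for operator-valued BMO by Blasco and Pott [BlP08].

Expanding the tensor powers would produce the mixed paraproducts of the product theory. A triangle inequality of Pisier removes them. The new point is that the remaining term is the embedding for another measure of positive type, which satisfies (1.1) up to a factor $2^d$. The best constant is therefore bounded in terms of its own square root.

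**V. Open problems and further discussions.** We do not decide the Nehari problem for arbitrary symbols. Accordingly, Corollary 1.2(ii) identifies the two problems of [HQW24] without answering them in general. Theorem C(ii) is a transference statement rather than a scalar formula, and we do not treat $p>q$.

**Problem.** For $d\ge3$, is the norm of $c$ in $(H^1(\mathbb T^d),\mathrm{BMOA}_d)_{cb}$ equivalent to $\|\Gamma_c\|$?

## 2. Positive type: general results

In Sections 2–4, $d$ is even.

**Lemma 2.1.** *Functions of positive type are stable under products, complex conjugation and pointwise limits. If $F$ is of positive type on $\mathcal X^d$ and $(\beta_y)_{y\in\mathcal Y}$ are finitely supported functions on $\mathcal X$, then*
$$(y_1,\dots,y_d)\mapsto\sum_{x\in\mathcal X^d}F(x)\,\beta_{y_1}(x_1)\overline{\beta_{y_2}(x_2)}\cdots\beta_{y_{d-1}}(x_{d-1})\overline{\beta_{y_d}(x_d)}\tag{2.1}$$
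*is of positive type.*

*Proof.* We have $g^{[d]}h^{[d]}=(gh)^{[d]}$ and $\overline{g^{[d]}}=\bar g^{[d]}$. The operation (2.1) sends $g^{[d]}$ to $h^{[d]}$, where $h(y)=\sum_xg(x)\beta_y(x)$.

For limits, we may take $\mathcal X$ finite. The cone is then generated by the compact set $\{g^{[d]}:\sum|g|^d=1\}$, which lies in the affine hyperplane $\sum_xF(x,\dots,x)=1$. Such a cone is closed. ∎

For a finite family $T=(T_\alpha)$ of matrices of the same size, put
$$T^{[d]}=\sum_\alpha(T_\alpha\otimes\overline{T_\alpha})^{\otimes d/2},\qquad\|T\|_{(d)}=\|T^{[d]}\|^{1/d}.$$

**Lemma 2.2** (Pisier [Pis14]). *The quantity $\|\cdot\|_{(d)}$ is a norm. It is unchanged when all the $T_\alpha$ are transposed.*

*Proof.* Transposing the $T_\alpha$ transposes $T^{[d]}$. The numbers $\sum_\alpha|T_\alpha(i,j)|^d$ are entries of $T^{[d]}$, so $\|T\|_{(d)}=0$ only if $T=0$. By expansion, the triangle inequality follows from
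$$\Big\|\sum_\alpha T^1_\alpha\otimes\dots\otimes T^d_\alpha\Big\|\le\prod_j\|T^j\|_{(d)}.\tag{2.2}$$

Normalize so that $\|T^j\|_{(d)}=1$. Maximize the left side over all lists of length $d$ drawn from the $T^j$ and their conjugates. The order of a list is irrelevant. Haagerup's inequality [Pis03, Chapter 7] states that
$$\Big\|\sum a_\alpha\otimes b_\alpha\Big\|^2\le\Big\|\sum a_\alpha\otimes\overline{a_\alpha}\Big\|\,\Big\|\sum b_\alpha\otimes\overline{b_\alpha}\Big\|.$$
Hence any half of a maximizing list, followed by its conjugate, is again maximizing.

Fix a family $U$ in a maximizing list. Repeat this operation, always choosing a half with as many entries from $\{U,\overline U\}$ as possible. We arrive at $d/2$ copies of $U$ and $d/2$ copies of $\overline U$. The maximum is therefore $1$. ∎

**Example 2.3.** If $u:H^1\to L^d(\Omega)$ is bounded, then
$$c(n)=\int_\Omega u(z^{n_1})\overline{u(z^{n_2})}\cdots u(z^{n_{d-1}})\overline{u(z^{n_d})}$$
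is bounded and of positive type. For $d=2$ and a Fourier multiplier $u$, the matrix $c$ is diagonal. This is the case that occurs in [HQW24].

## 3. Carleson measures of positive type

We prove Theorem B in five steps. For vectors $w_j=(w_j^\alpha)_\alpha$ indexed by a finite set, write
$$[w_1,\dots,w_d]=\sum_\alpha w_1^\alpha\overline{w_2^\alpha}\cdots w_{d-1}^\alpha\overline{w_d^\alpha}.$$
Then $[w,\dots,w]=\|w\|_{\ell^d}^d$, and Hölder's inequality gives $|[w_1,\dots,w_d]|\le\prod\|w_j\|_{\ell^d}$. Moreover,
$$[v_1\otimes\overline{w_1},\dots,v_d\otimes\overline{w_d}]=[v_1,\dots,v_d]\,\overline{[w_1,\dots,w_d]}.\tag{3.1}$$

*Step 1. The extremal constant.* Fix $N$, and let $\mathcal D_N$ consist of the dyadic intervals of length at least $2^{-N}$. Call $\mu:\mathcal D_N^d\to[0,\infty)$ *admissible* if it is of positive type and satisfies (1.1). Let $\kappa$ be the least constant such that
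$$\sum_R\mu(R)|\langle F\rangle_R|^2\le\kappa\|F\|_2^2$$
for all admissible $\mu$ and all $F$. It is finite, because $\mu\le1$ and there are finitely many rectangles. It suffices to show that $\kappa\le10^d$.

Fix an admissible $\mu$ and write $\mu(I_1,\dots,I_d)=[v_{I_1},\dots,v_{I_d}]$. Let $\mathcal E\subset\mathcal D_N$ be any family of subintervals of a dyadic interval $Q$. Since $\mu\ge0$,
$$\Big\|\sum_{I\in\mathcal E}v_I\Big\|_{\ell^d}^d=\sum_{R\in\mathcal E^d}\mu(R)\le|Q|^d.\tag{3.2}$$

*Step 2. The sweep identity.* Let $V\subset L^2([0,1))$ be the space of functions constant on dyadic intervals of length $2^{-N}$. We use its real orthonormal basis, consisting of $1$ and the Haar functions $h_J$ with $|J|>2^{-N}$. On $V$, define
$$T_\alpha f=\sum_Iv_I^\alpha\,\langle f\rangle_I\frac{\mathbf 1_I}{|I|}.$$
For $F\in V^{\otimes d}$, we have $\langle T^{[d]}F,F\rangle=\sum_R\mu(R)|\langle F\rangle_R|^2$. Thus the best embedding constant for $\mu$ is $\|T\|_{(d)}^d$.

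The entry of $T$ at two basis vectors $f,g$ is $\sum_Iv_I\langle f\rangle_I\langle g\rangle_I$. Put
$$s_J=\sum_Iv_I\langle h_J\rangle_I,\qquad\Pi_\alpha f=\sum_{|J|>2^{-N}}s_J^\alpha\,\langle f\rangle_J\,h_J.$$
Only intervals $I\subsetneq J$ contribute to $s_J$. If $g=1$, or if $g=h_{J'}$ with $J'\supsetneq J$, then $g$ is constant on $J$. The entry of $T$ at $(h_J,g)$ is then $s_J\langle g\rangle_J$. Entries at Haar functions with disjoint supports vanish. Consequently,
$$T=\Delta+\Pi+\Pi^t,$$
where $\Delta$ is diagonal, with entries $\sum_Iv_I$ and $|J|^{-1}\sum_{I\subsetneq J}v_I$.

By (3.2), these entries lie in the unit ball of $\ell^d$. Hence $\Delta^{[d]}$ is diagonal with entries of modulus at most $1$. Lemma 2.2 gives
$$\|T\|_{(d)}\le1+2\|\Pi\|_{(d)}.\tag{3.3}$$

*Step 3. A new measure of positive type.* Set $s_J=0$ when $|J|=2^{-N}$, and let
$$\nu(J_1,\dots,J_d)=|[s_{J_1},\dots,s_{J_d}]|^2.$$
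This function is nonnegative, and it is of positive type by (3.1). Since the products of Haar functions are orthonormal,
$$\|\Pi^{[d]}F\|_2^2=\sum_R\nu(R)|\langle F\rangle_R|^2.\tag{3.4}$$

*Step 4. The measure $2^{-d}\nu$ is admissible.* Fix $Q\in\mathcal D_N$ and put $\Sigma=\sum_{I\subset Q}v_I\mathbf 1_I/|I|$. For $J\subset Q$, we have $s_J=\int\Sigma\,h_J$. By Bessel's inequality and (3.1),
$$\sum_{R\subset Q^d}\nu(R)\le\int_{Q^d}|[\Sigma(x_1),\dots,\Sigma(x_d)]|^2\,dx=\Big\|\int_Q\Sigma(x)\otimes\overline{\Sigma(x)}\,dx\Big\|_{\ell^d}^d.\tag{3.5}$$
Dyadic intervals are nested or disjoint, so
$$\int_Q\Sigma\otimes\overline\Sigma=\sum_{I\subset Q}v_I\otimes\overline{a_I}+\sum_{I\subset Q}b_I\otimes\overline{v_I},$$
where $a_I=|I|^{-1}\sum_{I'\subset I}v_{I'}$ and $b_I=|I|^{-1}\sum_{I'\subsetneq I}v_{I'}$. By (3.2), the vectors $a_I$ and $b_I$ lie in the unit ball of $\ell^d$. Using (3.1) and $\mu\ge0$, we get
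$$\Big\|\sum_{I\subset Q}v_I\otimes\overline{a_I}\Big\|_{\ell^d}^d=\sum_{I_1,\dots,I_d\subset Q}\mu(I_1,\dots,I_d)\,\overline{[a_{I_1},\dots,a_{I_d}]}\le|Q|^d.$$
The second sum satisfies the same bound. Hence (3.5) is at most $(2|Q|)^d$.

*Step 5. Conclusion.* By (3.4) and Step 4, $\|\Pi^{[d]}\|^2\le2^d\kappa$. Insert this in (3.3) and take the supremum over $\mu$. With $x=\kappa^{1/(2d)}$, we obtain
$$x^2\le1+2\sqrt2\,x.$$
Thus $x\le\sqrt2+\sqrt3$, and $\kappa\le(5+2\sqrt6)^d<10^d$. ∎

## 4. Hankel operators with symbols of positive type

We now prove Theorem A. Only the last inequality needs proof. Assume that $\tau(c)\le1$. Taking $\lambda=0$ shows that $\varphi=\sum c(n)z^n$ belongs to $H^2(\mathbb T^d)$.

Let $d\sigma=\log(1/|z|^2)\,dA$, where $dA$ is normalized area measure on $\mathbb D$. The map
$$\partial f=\partial_1\cdots\partial_d(z_1\cdots z_df)$$
is an isometry from $H^2(\mathbb T^d)$ into $L^2(\sigma^{\otimes d})$. The sets
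$$W_I=\{re^{2\pi ix}:x\in I,\ |I|/2<1-r\le|I|\},\qquad I\in\mathcal D,$$
partition $\mathbb D$. For $f\in H^2(\mathbb T^d)$, put
$$\mu_f(I_1,\dots,I_d)=\int_{W_{I_1}\times\dots\times W_{I_d}}|\partial f(z_1,\bar z_2,\dots,z_{d-1},\bar z_d)|^2\,d\sigma^{\otimes d}.$$

*Step 1. The measure $\mu_\varphi$ is of positive type.* Apply (2.1) to $c$ with $\beta_z(n)=(n+1)z^n\mathbf 1(n\le N)$, and let $N\to\infty$. This shows that $\partial\varphi(z_1,\bar z_2,\dots,\bar z_d)$ is of positive type on $\mathbb D^d$. So is its squared modulus, which is continuous.

Apply (2.1) again, with $\beta_I$ finitely supported positive measures on $W_I$ converging weakly to $\sigma|_{W_I}$. Each $W_I$ is relatively compact in $\mathbb D$, so the limit is $\mu_\varphi$.

*Step 2. The condition on cubes.* Fix $Q\in\mathcal D$ and let $\widehat Q=\bigcup_{I\subset Q}W_I$. Choose $\lambda\in\widehat Q$ with $1-|\lambda|=|Q|$. For $g\in H^2(\mathbb T)$, the function
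$$L_\lambda g=\sqrt{1-|\lambda|^2}\;\frac{zg(z)-\lambda g(\lambda)}{z-\lambda}$$
has coefficient sequence $\Gamma_{\widehat g}k_\lambda$. The map $L_\lambda$ is bounded on $H^2$, and
$$(zg)'=E_\lambda L_\lambda g,\qquad\text{where }E_\lambda h=\frac{h+(z-\lambda)h'}{\sqrt{1-|\lambda|^2}}.$$
On $\widehat Q$ we have $|z-\lambda|\le C|Q|$. Integration in polar coordinates gives
$$\int_{\widehat Q}|h|^2d\sigma\le C|Q|^2\|h\|_2^2,\qquad\int_{\mathbb D}|h'|^2d\sigma\le\|h\|_2^2.$$
Therefore $\|E_\lambda:H^2\to L^2(\widehat Q,\sigma)\|^2\le C|Q|$. The same holds for $\bar\lambda$ and the reflection of $\widehat Q$.

The function $(L_\lambda\otimes L_{\bar\lambda})^{\otimes d/2}\varphi$ has coefficients $\Gamma_cK_\lambda$. Taking tensor products of the operators $E_\lambda$ and $E_{\bar\lambda}$, we obtain
$$\sum_{R\subset Q^d}\mu_\varphi(R)\le(C|Q|)^d\|\Gamma_cK_\lambda\|_2^2\le C^d|Q|^d.$$
Theorem B now gives
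$$\sum_R\mu_\varphi(R)|\langle F\rangle_R|^2\le C^d\|F\|_2^2.\tag{4.1}$$

The rest is the Chang–Fefferman duality argument [CF80], which we include for completeness.

*Step 3. The square function.* For an analytic polynomial $f$, put $\mathcal Sf=(\sum_R\mu_f(R)\mathbf 1_R/|R|)^{1/2}$. We claim that
$$\|\mathcal Sf\|_1\le C^d\|f\|_1.\tag{4.2}$$

In one variable, $\mathcal Sf(x)$ is the $L^2(\sigma)$ norm of
$$Uf(x)=\sum_{I\ni x}|I|^{-1/2}\mathbf 1_{W_I}\,(zf)'.$$
The term $I=[0,1)$ has norm at most $C\|f\|_1$. The remaining part is dominated by the Lusin area function of $zf$ with a fixed aperture. The area function is bounded from $H^1$ to $L^1$ [MZ38]. Hence $U:H^1\to L^1(L^2(\sigma))$ is bounded.

By the Khintchine–Kahane inequality,
$$\Big\|\Big(\sum_j\|Uf_j\|_{L^2(\sigma)}^2\Big)^{1/2}\Big\|_1\le C\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_1 .$$
Apply this Hilbert-space-valued bound in each variable in turn, using the reflected version in the even variables. This proves (4.2).

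*Step 4. Duality.* For $k\in\mathbb Z$, let $\Omega_k=\{\mathcal Sf>2^k\}$ and
$$\mathcal R_k=\{R:\langle\mathbf 1_{\Omega_k}\rangle_R>\tfrac12\ge\langle\mathbf 1_{\Omega_{k+1}}\rangle_R\}.$$
Every $R$ with $\mu_f(R)>0$ lies in exactly one $\mathcal R_k$. By (4.1),
$$\sum_{R\in\mathcal R_k}\mu_\varphi(R)\le C^d|\Omega_k|.$$
Let $\Omega_k'$ be the union of the rectangles in $\mathcal R_k$. The dyadic strong maximal operator has norm at most $2^d$ on $L^2$, so $|\Omega_k'|\le4^{d+1}|\Omega_k|$. Therefore
$$\sum_{R\in\mathcal R_k}\mu_f(R)\le2\int_{\Omega_k'\setminus\Omega_{k+1}}(\mathcal Sf)^2\le C^d4^k|\Omega_k|.$$
Since $\partial$ is an isometry, Cauchy–Schwarz and (4.2) yield
$$|\langle f,\varphi\rangle|\le\sum_R\mu_f(R)^{1/2}\mu_\varphi(R)^{1/2}\le C^d\sum_k2^k|\Omega_k|\le C^d\|f\|_1.$$
By the Hahn–Banach theorem, there is $\Phi$ with $\|\Phi\|_\infty\le C^d$ and $\widehat\Phi=c$ on $\mathbb N^d$. ∎

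## 5. Applications to completely bounded maps

### 5.1. Notation and preliminaries

Under the pairing $\sum\widehat f(n)c(n)$, the space $\mathrm{BMOA}_d$ is the operator space dual of $H^1(\mathbb T^d)$. The norm of a tensor in $E^*\otimes_{\min}F$ is the cb norm of the corresponding map. We use four known results.

**(F1)** (Nehari, Sarason, Page; see [Pel03].) For $d=1$, the map $c\mapsto\Gamma_c$ is a complete isometry on $\mathrm{BMOA}_1$.

**(F2)** ([Pis03, Chapter 7].) For operators $x_n$ and vectors $v_n\in OH$,
$$\Big\|\sum x_n\otimes v_n\Big\|^2=\Big\|\sum\langle v_m,v_n\rangle\,x_m\otimes\overline{x_n}\Big\|.$$

**(F3)** ([Pis98], [DJKR06, Section 3].) For every $q$,
$$\|u\|_{cb}=\sup_n\|\mathrm{Id}\otimes u:S_q^n[E]\to S_q^n[F]\|.$$
For $E=S_p$ or $L^p$, the norm of $S_p^n[E]$ is the usual noncommutative $L^p$ norm. If $1\le p<q\le\infty$ and $1/r=1/p-1/q$, then for these $E$,
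$$\|x\|_{S_q^n[E]}=\sup\{\|(a\otimes1)x(b\otimes1)\|_p:\|a\|_{S^n_{2r}}\le1,\ \|b\|_{S^n_{2r}}\le1\}.$$
The formula for $L^p$ follows from the one for $S_p$ by using simple functions and diagonal matrices.

**(F4)** (Hiai [Hia13].) For a matrix $x$, $0<\theta\le1$ and $\frac12\le s\le\frac1{2\theta}$, the function
$$(A,B)\mapsto\operatorname{Tr}(B^{\theta/2}x^*A^\theta xB^{\theta/2})^s$$
is jointly concave on positive matrices.

Each norm of $c$ in Theorem C(i) and Corollary 1.2(i) is rotation invariant. Each is also a supremum of seminorms depending on finitely many coefficients. It is therefore the supremum of its values on the Fejér means of $c$. So in proving these identities we may take $c$ finitely supported.

### 5.2. Maps into the operator Hilbert space

*Proof of Corollary 1.1.* Put $v_n=u(z^n)$ and $c(m,n)=\langle v_m,v_n\rangle$. Let $P_\rho$ be Poisson convolution. The map $uP_\rho$ corresponds to the absolutely convergent tensor $\sum\rho^ne_n\otimes v_n$. By (F1) and (F2),
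$$\|u\|_{cb}^2=\sup_{\rho<1}\|uP_\rho\|_{cb}^2=\sup_{\rho<1}\Big\|\sum_{m,n}\rho^{m+n}c(m,n)\,\Gamma_m\otimes\Gamma_n\Big\|=\|\Gamma_c\|.$$
The $(i,j)$ coordinate of $\Gamma_cK_\lambda$ is $\langle u_\lambda(z^i),u_\lambda(z^j)\rangle$. Hence $\|\Gamma_cK_\lambda\|_2=\|u_\lambda\|_{S_4}^2$. Apply Theorem A with $d=2$. ∎

**Remark 5.1.** For a bounded sequence $v$ in a Hilbert space, let $c_v$ be its Gram matrix. The same computation shows that $v\mapsto\tau(c_v)^{1/2}$ is a supremum of $S_4$ norms, and so satisfies the triangle inequality. Polarization and rescaling extend Theorem A to symbols $c(m,n)=\langle v_m,w_n\rangle$ without any positivity:
$$\|c\|_{\mathrm{BMOA}_2}\le C\,\tau(c_v)^{1/2}\tau(c_w)^{1/2}.$$

### 5.3. The multipliers in $(H^p,H^q)_{cb}$

Fix $1\le p<q\le\infty$ and let $1/r=1/p-1/q$. For a finite block matrix $x=[x_{ij}]$ with $x_{ij}\in M_n$, put
$$\mathcal N(x)=\sup\|axb\|_{S_p},$$
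where $a,b$ run over the positive block-diagonal matrices in the unit ball of $S_{2r}$. Let $D_z$ be block diagonal with blocks $z^i\,\mathrm{Id}$.

The next lemma averages the weights over a symmetry group. This device is familiar for covariant quantum channels; compare [GW15].

**Lemma 5.2.** *Both $z\mapsto D_zxD_z$ and $z\mapsto D_zxD_z^*$ have norm $\mathcal N(x)$ in $S_q[L^p]$.*

*Proof.* The function $G(A,B)=\|A^{1/2r}xB^{1/2r}\|_{S_p}^p$ is jointly concave, by (F4) with $\theta=1/r$ and $s=p/2$. By (F3) and polar decomposition, the $p$-th power of the first norm is
$$\sup\Big\{\int_{\mathbb T}G(D_z^*AD_z,\,D_zBD_z^*)\,dm(z):A,B\ge0,\ \operatorname{Tr}A=\operatorname{Tr}B=1\Big\},$$
where $m$ is Haar measure. By Jensen's inequality, the integral is at most the value of $G$ at the block-diagonal parts of $A$ and $B$. Equality holds when $A$ and $B$ are block diagonal. The second function is treated in the same way. ∎

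*Proof of Theorem C(i).* By (F1), the cb norm is the norm of
$$\sum_nc(n)\Gamma_nz^n=D_z\Gamma_cD_z$$
in $S_\infty[L^q]$. Apply Lemma 5.2 with scalar blocks and with $(q,\infty)$ in place of $(p,q)$. ∎

For example, $[\rho^{i+j}]$ has rank one, so Hölder's inequality gives
$$\|P_\rho\|_{(H^1,H^q)_{cb}}=(1-\rho^{2q'})^{-1/q'},\qquad 1<q<\infty,\quad q'=\frac q{q-1}.$$
The failure of complete hypercontractivity found in [HQW24] for $q=2$ thus occurs for all $q>1$.

*Proof of Theorem C(ii).* Let $t$ be the cb norm of the Fourier multiplier $T_c:L^p\to L^q$. Let $s$ be the cb norm of the Schur multiplier $\mathsf M_c:S_p\to S_q$ with matrix $[c(i-j)]$. The Riesz projection is completely bounded on $L^p$, so it suffices to show that $s=t$.

First apply $T_c$ to $D_zxD_z^*$. By Lemma 5.2,
$$\|\mathsf M_cx\|_{S_q}\le t\,\mathcal N(x).$$
Given a positive $a=\bigoplus a_i$, put $\tilde a=(\sum_ia_i^{2r})^{1/2r}\in M_n$. Then $\|\tilde a\|_{2r}=\|a\|_{2r}$, and $a_i^2\le\tilde a^2$ by operator monotonicity. Doing the same with $b$ and using (F3), we get $\mathcal N(x)\le\|x\|_{S_q^n[S_p]}$. Hence $s\le t$.

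Conversely, put $\tilde x=\sum(x_{ij}\otimes e_{ij})\otimes e_{ij}$, where the $e_{ij}$ are matrix units. If $\mathbb E$ denotes the block-diagonal projection, then
$$\|(a\otimes1)\tilde x(b\otimes1)\|_p=\|\mathbb E(a^*a)^{1/2}\,x\,\mathbb E(bb^*)^{1/2}\|_p.$$
Since $\mathbb E$ is contractive on $S_r$, we have $\|\tilde x\|_{S_q[S_p]}\le\mathcal N(x)$. Applying $\mathsf M_c$ to the last tensor factor gives
$$\|\mathsf M_cx\|_{S_q}\le s\,\mathcal N(x).\tag{5.1}$$

Let $f$ be an $M_n$-valued trigonometric polynomial, and put $x_L=[\widehat f(i-j)]_{0\le i,j<L}$. Let $y_L$ be the corresponding circulant matrix, with indices modulo $L$. The Schatten norms of $x_L-y_L$ stay bounded as $L\to\infty$. The discrete Fourier transform turns $y_L$ into $\bigoplus_{\zeta^L=1}f(\zeta)$. These facts, applied to $T_cf$, give
$$L^{-1/q}\|\mathsf M_cx_L\|_{S_q}\to\|T_cf\|_{S_q^n[L^q]}.$$
The matrix $y_L$ commutes with cyclic shifts. By (F4), we may therefore compute $\mathcal N(y_L)$ using weights whose diagonal blocks are all equal. Thus
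$$L^{-1/q}\mathcal N(y_L)=\sup_{\|a\|_{S_{2r}^n},\,\|b\|_{S_{2r}^n}\le1}\Big(\frac1L\sum_{\zeta^L=1}\|af(\zeta)b\|_p^p\Big)^{1/p}.$$
The Riemann sums converge uniformly in $a,b$, so the limit is $\|f\|_{S_q^n[L^p]}$. The same limit holds with $x_L$ in place of $y_L$. Passing to the limit in (5.1) gives $t\le s$. ∎

### 5.4. Self-absorption and lifting on the polydisc

*Proof of Theorem D.* The map $e_n\mapsto\Gamma_n$ is completely contractive on $\mathrm{BMOA}_d$. As in [HQW24], the restriction of $\Gamma_n^{\otimes k}$ to the span of the vectors $\delta_i^{\otimes k}$ is a copy of $\Gamma_n$. Hence, for every $k\ge1$,
$$\Big\|\sum b_n\otimes\Gamma_n\Big\|\le\Big\|\sum b_n\otimes e_n^{\otimes k}\Big\|_{\min}.\tag{5.2}$$

For the converse, we claim that for each $j\le d$ the map
$$Q_j:\ e_{n_j}\otimes\prod_{l\ne j}z_l^{n_l}\mapsto e_n$$
is completely contractive from the span of these tensors in $\mathrm{BMOA}_1\otimes_{\min}C(\mathbb T^{d-1})$ to $\mathrm{BMOA}_d$.

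Take $j=1$, and let $F$ be a matrix polynomial of norm less than $1$ in the domain. For each $z'\in\mathbb T^{d-1}$, there is a bounded matrix function $G_{z'}$ on $\mathbb T$, with strictly negative spectrum, such that $\|F(\cdot,z')+G_{z'}\|_\infty<1$. The same function works in a neighbourhood of $z'$. A finite Borel partition of $\mathbb T^{d-1}$ then gives a function $G$ with spectrum in $\{n_1<0\}$ and $\|F+G\|_\infty\le1$. This proves the claim.

Now use $Q_j$ in the $j$-th tensor factor for $j\le d$. In the other factors, use the complete contraction $C(\mathbb T^d)\to\mathrm{BMOA}_d$. Evaluating the commutative factors at points, we obtain
$$\Big\|\sum b_n\otimes e_n^{\otimes k}\Big\|_{\min}\le\sup_{\zeta\in\mathbb T^d}\Big\|\sum\zeta^nb_n\otimes e_{n_1}\otimes\dots\otimes e_{n_d}\Big\|_{\min}.$$
By (F1), the norm on the right equals $\|\sum\zeta^nb_n\otimes\Gamma_n\|$. Multiplication on both sides by a diagonal unitary removes $\zeta$. ∎

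*Proof of Corollary 1.2.* The cb norm of $c$ as a multiplier into $\mathrm{BMOA}_d$ is $\|\sum c(n)e_n\otimes e_n\|_{\min}$. By (F2), its squared cb norm as a multiplier into $H^2(\mathbb T^d)$ is $\|\sum|c(n)|^2e_n\otimes\overline{e_n}\|_{\min}$.

The map $\overline{e_n}\mapsto e_n$ is a complete isometry, since it is induced by the conjugate-linear automorphism $\Phi(z)\mapsto\overline{\Phi(\bar z)}$. Theorem D with $k=d=2$ therefore gives (i). It also shows that $\kappa$-self-absorption is exactly the matrix-valued Nehari inequality
$$\Big\|\sum b_n\otimes e_n\Big\|_{\min}\le\kappa\Big\|\sum b_n\otimes\Gamma_n\Big\|.$$

A multiplier $c$ lifts if and only if $c=\widehat\Phi$ on $\mathbb N^d$ for some bounded $\Phi$. Together with (i), this proves (ii).

Finally, (5.2) with $k=2$, applied to Fejér means, bounds $\|\Gamma_c\|$ by the cb norm of $c$ in every dimension. Theorem A then gives (iii). ∎
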